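# Infinite sequences of transcritical bifurcations in cubic Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all isochronous bifurcations of the straight-line libration in a four-parameter family of cubic Hamiltonians. They form an infinite, explicitly ordered sequence, and the stability trace has nonzero slope at each of them. The bifurcations with an even transverse mode are transcritical exactly when reflection symmetry is broken. Those with an odd mode are transcritical exactly when time-reversal symmetry is broken. If both symmetries are broken, every isochronous bifurcation is transcritical. The result covers all generalized Hénon–Heiles potentials in the range where Brack and Tanaka found examples numerically. Except in the standard Hénon–Heiles case, at least two of their three straight-line librations undergo infinitely many transcritical bifurcations. The proofs are analytical and hold at all energies below the saddle.

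## 1 Introduction

In a transcritical bifurcation (TCB), two families of periodic orbits cross and each takes over the stability of the other. This scenario is absent from Meyer's list [1] of generic bifurcations of area-preserving maps. Brack and Tanaka [2] nevertheless found it numerically on the straight-line librations of the generalized Hénon–Heiles (GHH) Hamiltonians

$$H=\tfrac12(p_x^2+p_y^2)+\tfrac12(x^2+y^2)-\tfrac13y^3+\gamma x^2y+\beta xy^2,\qquad \gamma>0, \tag{1}$$

and in a perturbed system without discrete symmetries. They concluded that the TCB is the typical isochronous bifurcation of such an orbit, and they derived a uniform semiclassical approximation for it.

Jänich [3,4] supplied the local theory. A TCB occurs if the slope of the stability trace and a certain cubic integral are both nonzero, and it then survives small perturbations that preserve the libration. To our knowledge, the two conditions have so far been verified for these systems only numerically, at individual bifurcations.

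More is known about linear stability. Churchill, Pecelli and Rod [5] proved that infinitely many stability transitions occur as the orbit approaches a saddle. Brack, Mehta and Tanaka [6] identified the transverse modes as Lamé functions. Fedotkin, Magner and Brack [7] derived near-saddle asymptotics for an orbit on a symmetry axis, where no TCB is possible. Small-energy instability tongues are treated in [8], and a recent index theory with the Hénon–Heiles libration as an example is given in [9]. These works do not give the complete list of bifurcations, nor do they decide which ones are transcritical.

Here we settle both questions for a family that contains (1), as well as anisotropic and non-reversible systems. The new ingredients are two inequalities. The first says that the periodic eigenvalues of the stability equation cross zero in one direction only. The second fixes the sign of the cubic integral for every transverse mode.

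Section 2 collects the prerequisites. Section 3 contains the theorem and its application to the GHH potentials, and Sec. 4 is a summary. The two inequalities are proved in the appendices.

## 2 Mathematical prerequisites

### 2.1 The Hamiltonian and its straight-line libration

We consider

$$H=\tfrac12(p_x^2+p_y^2)+\tfrac12(ax^2+y^2)-\tfrac13y^3+gx^2y+\tfrac13(\delta x^3+\kappa p_x^3), \tag{2}$$

with arbitrary real $\delta,\kappa$ and

$$g>0,\qquad -2g<a\le1. \tag{3}$$

The condition $a>-2g$ makes $(x,y)=(0,1)$ a saddle of the potential. The coefficient $\delta$ breaks the reflection in the $y$ axis, and $\kappa$ breaks time reversal.

The plane $x=p_x=0$ is invariant. For $0<E<1/6$ it contains the **A orbit**,

$$\ddot y=y^2-y,\qquad \dot y^2=2E-y^2+\tfrac23y^3, \tag{4}$$

with turning points $y_1\in(-\frac12,0)$ and $y_2\in(0,1)$. We choose $y(0)=y_1$, write $T$ for the period, and put $\tau=T/2$.

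Let $\Pi$ be the Poincaré map at energy $E$ on the section $p_y=0$ near $y_1$, in the coordinates $(x,p_x)$. Its linearization at the origin is the stability matrix $M(E)$. The **isochronous bifurcations** are those of the non-iterated map, and they require $\operatorname{tr}M=2$.

### 2.2 The stability equation

The matrix $M$ is the period map of

$$\ddot\xi+(q+\Lambda)\,\xi=0,\qquad q(t)=a+2gy(t), \tag{5}$$

at $\Lambda=0$. The function $q$ is even, and it increases strictly on $[0,\tau]$.

Let $\Lambda_n^+(E)$, $n\ge0$, and $\Lambda_n^-(E)$, $n\ge1$, be the eigenvalues whose $T$-periodic eigenfunctions are even and odd, respectively, with $2n$ zeros per period. Each is simple within its parity class and analytic in $E$. We use the following standard facts [10].

- The eigenvalues with index $n$ lie below those with index $n+1$.
- $\operatorname{tr}M=2$ exactly when one of the eigenvalues vanishes.
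- $\operatorname{tr}M>2$ exactly when $\Lambda_0^+>0$ or $\Lambda_n^-\Lambda_n^+<0$ for some $n$.

### 2.3 Criterion for the TCB

Suppose that exactly one eigenvalue $\Lambda$ vanishes at $E_*$, and that $\Lambda'=d\Lambda/dE\ne0$ there. Normalize its eigenfunction so that $v=(\xi(0),\dot\xi(0))$ is $(1,0)$ or $(0,1)$. Let $s$ denote the coordinate $x$ in the even case and $p_x$ in the odd case, and let $\eta$ be the other coordinate. Put

$$N=\int_0^T\xi^2\,dt,\qquad \Gamma=\int_0^T(\delta\xi^3+\kappa\dot\xi^3)\,dt. \tag{6}$$

The next lemma is the simple-eigenvalue bifurcation theorem [11] in our setting. For $\kappa=0$ it is Jänich's criterion [3,4].

**Lemma 1.** *The slope of $\operatorname{tr}M$ at $E_*$ is nonzero. Near the bifurcation point, the fixed points of $\Pi$ form the family A and one analytic curve B, on which*

$$E(s)=E_*+\frac{\Gamma}{N\Lambda'}\,s+O(s^2). \tag{7}$$

*Proof.* A small transverse displacement changes $y(t)$ and the return time only in second order. Hence $\Pi$ agrees to second order with the time-$T$ map of
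$$\dot x=p+\kappa p^2,\qquad \dot p=-qx-\delta x^2 .$$
Put $\omega(x,p)=\xi(0)p-\dot\xi(0)x=\pm\eta$. At $E_*$,
$$\frac{d}{dt}(\xi p-\dot\xi x)=-\delta\xi x^2-\kappa\dot\xi p^2,$$
so $\omega(\Pi(sv))=-\Gamma s^2+O(s^3)$.

For $E$ near $E_*$, let $\xi_E$ be the eigenfunction and let $x$ solve $\ddot x+qx=0$, both with initial data $v$. Their Wronskian has derivative $\Lambda\xi_Ex$, which gives
$$\omega(Mv)=N\Lambda'(E-E_*)+O((E-E_*)^2).$$

The periodic solution at $E_*$ is unique up to a factor. Thus $M(E_*)-1$ has rank one, and $v$ spans both its kernel and its range. It follows that $2-\operatorname{tr}M=\det(M-1)$ has a simple zero. It also follows that the $v$-component of the fixed-point equation can be solved for $\eta=O(s^2+|s||E-E_*|)$. The other component then reads
$$s\,\big[N\Lambda'(E-E_*)-\Gamma s+O(s^2+(E-E_*)^2)\big]=0,$$
and the implicit function theorem gives (7). ∎

The bifurcation is **transcritical** when $E'(0)\ne0$, that is, when $\Gamma\neq0$. In that case the stability traces of A and B cross the value 2 with opposite slopes [3, Propositions 1 and 3].

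## 3 Bifurcations of the straight-line libration

### 3.1 The complete sequence

**Theorem.** *Assume (3).*

*(i) The solutions of $\operatorname{tr}M(E)=2$ in $(0,1/6)$ form a sequence*
$$E_0^+<E_1^-<E_1^+<E_2^-<E_2^+<E_3^-<\cdots\longrightarrow\tfrac16,$$
*where $E_n^\pm$ is the only zero of $\Lambda_n^\pm$. All terms with $n\ge2$ are present. The first three are present under the following conditions:*

| Term | Present if and only if |
|---|---|
| $E_0^+$ | $a<0$ |
| $E_1^-$ | $a<1$ |
| $E_1^+$ | $a<1$ or $g>1$ |

*The slope of $\operatorname{tr}M$ is strictly positive at each $E_n^-$ and strictly negative at each $E_n^+$.*

*(ii) The bifurcation at $E_n^+$ is transcritical if and only if $\delta\ne0$. In that case $E'(0)$ has the sign of $-\delta$.*

*(iii) The bifurcation at $E_n^-$ is transcritical if and only if $\kappa\ne0$. In that case $E'(0)$ has the sign of $\kappa$.*

*(iv) In the remaining cases $E(s)=E(-s)$, and a symmetry of $H$ exchanges the two halves of B.*

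For $\delta\kappa\ne0$, therefore, **all of the infinitely many isochronous bifurcations are transcritical**. The Hamiltonian is then invariant under neither time reversal, nor $x$-reflection, nor their product. This proves the typicality asserted in [2] within the family (2), and shows that the exceptional set is exactly $\delta\kappa=0$.

For potentials ($\kappa=0$) with $\delta\neq0$, exactly every second bifurcation is transcritical. This alternation was observed in [2] for one perturbation of the standard Hénon–Heiles system.

### 3.2 Proof of the theorem

We use two propositions, proved in Appendices 1 and 2.

**Proposition A.** *Assume (3).*

*(a) $\Lambda_n^-<\Lambda_n^+$ for all $n\ge1$ and all $E$.*

*(b) $\Lambda_n^\pm\to n^2-a$ as $E\to0$. For $a=1$,*
$$\Lambda_1^+=\tfrac53(g-1)(2g+1)E+o(E),\qquad \Lambda_1^-=-\tfrac13(g+1)(2g+5)E+o(E).$$

*(c) $d\Lambda_n^\pm/dE<0$ at every zero of $\Lambda_n^\pm$.*

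**Proposition B.** *Assume (3), and let $\xi$ be a $T$-periodic solution of $\ddot\xi+q\xi=0$. If $\xi$ is even with $\xi(0)=1$, then $\int_0^T\xi^3dt>0$. If $\xi$ is odd with $\dot\xi(0)=1$, then $\int_0^T\dot\xi^3dt<0$.*

As $E\to1/6$, the inequality $q>(a+2g)/2>0$ holds on a time interval whose length tends to infinity. By the min–max principle, each eigenvalue eventually becomes negative. By A(c), an eigenvalue thus has exactly one zero if it is positive for small $E$, and none if it is negative for small $E$.

Part A(b) decides the sign at small $E$ in all but two cases.

- For $a=0$, the constant test function gives $\Lambda_0^+\le-2g\langle y\rangle<0$. Here the time averages satisfy $\langle y\rangle=\langle y^2\rangle$ by (4).
- For $a=g=1$, continuity from $g<1$ gives $\Lambda_1^+\le0$ at all energies. By A(c), a zero would be preceded by positive values, so there is none.

The order of the zeros follows from the order of the eigenvalues. The zeros cannot accumulate below $1/6$, because $\Lambda_n^\pm\to\infty$ with $n$ at fixed $E$. Lemma 1 applies at each zero by A(a) and A(c), and the signs of the slopes follow from Sec. 2.2. This proves (i).

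By parity, $\Gamma=\delta\int\xi^3dt$ for an even mode and $\Gamma=\kappa\int\dot\xi^3dt$ for an odd mode. Statements (ii) and (iii) now follow from (7) and Proposition B.

If $\delta=0$, the map $(x,p_y)\mapsto(-x,-p_y)$ is a reversing symmetry. If $\kappa=0$, so is $(p_x,p_y)\mapsto(-p_x,-p_y)$. Each preserves the section and permutes the fixed points of $\Pi$ at a given energy. The first sends $s$ to $-s$ for even modes, and the second does so for odd modes. The uniqueness of B gives (iv). ∎

### 3.3 The generalized Hénon–Heiles potentials

**Corollary.** *Let $\gamma>0$ and $\beta\in\mathbb R$ in (1). There are exactly three straight-line librations through the origin. After rotation and scaling, each is the A orbit of (2), with $a=1$, $\kappa=0$ and parameters $g_k>0$, $\delta_k$. If $(\beta,\gamma)\ne(0,1)$, then:*

*(i) At least two of the three undergo infinitely many TCBs.*

*(ii) Either one or two of the three have $g_k>1$. These are exactly the ones that are hyperbolic at low energy. Each first becomes elliptic at its energy $E_1^+$, through a TCB unless its line is a mirror axis.*

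*Proof.* The cubic part $C=y(\gamma x^2+\beta xy-y^2/3)$ has three distinct real linear factors. On the unit circle it is therefore a multiple of $\prod_{i=1}^3\sin(\theta-\theta_i)$, and
$$(C'/C)'=-\sum_i\csc^2(\theta-\theta_i)<0 .$$
Hence $C$ has exactly one critical point between consecutive zeros. The critical directions give the three invariant lines.

Take one of them as the $y$ axis, oriented so that $C<0$. Rescaling gives the form (2), and in this direction
$$1+2g_k=-\frac{C''}{3C}=1+\frac13\sum_i\cot^2(\theta-\theta_i).$$
Thus $g_k>0$, and the theorem applies.

The function $3C/C'$ has period $\pi$ and tends to $\pm i$ as $\operatorname{Im}\theta\to\pm\infty$. Its only poles modulo $\pi$ are the three critical directions, with residues $-1/(1+2g_k)$. The residue theorem gives

$$\sum_{k=1}^3\frac1{1+2g_k}=1, \tag{8}$$

an instance of the relation between Darboux points found in [12].

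The Laplacian $\Delta C=2\beta x+2(\gamma-1)y$ is a nonzero linear form when $(\beta,\gamma)\neq(0,1)$. It vanishes on the $k$-th line exactly when $g_k=1$, so not all $g_k$ equal 1. By (8), at least one is above 1 and at least one is below 1. This gives (ii).

Finally, $\delta_k=0$ means that the $k$-th line is a mirror axis. Two mirror axes would make $\Delta C$ invariant under a nontrivial rotation, which is impossible. This gives (i). ∎

Statement (ii) explains why one or two low-energy crossings were seen in [2]. For $\beta=0$, the $y$ axis has $g=\gamma$, and (8) gives $g=(1+\gamma)/(2\gamma)$ on both oblique lines. Their TCB at $E_1^+$, seen in [2] for $\gamma=3/4$, thus exists exactly for $0<\gamma<1$.

### 3.4 Limits of the parameter range

Neither $g>0$ nor $a\le1$ can simply be dropped. For $g=0$ and $a>0$, the transverse modes are sines and cosines, and both cubic integrals vanish.

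For the bound on $a$, take $a=1$ and $g>1$. Then $\Lambda_1^+$ attains a positive maximum $\Lambda_{\max}$ over $E$. Raising $a$ to $1+\Lambda_{\max}$ lowers all eigenvalues by $\Lambda_{\max}$, so that $\Lambda_1^+$ touches zero without crossing it. Since $|\partial\Lambda/\partial g|\le2$ and $\Lambda_1^+<0$ for $g=1$, we have $\Lambda_{\max}\le2(g-1)$. Degenerate bifurcations therefore occur for values of $a$ arbitrarily close to 1.

## 4 Summary

For the cubic Hamiltonians (2) in the range (3), we have listed all isochronous bifurcations of the straight-line libration and decided which of them are transcritical. The numerical examples of [2] in the GHH potentials belong to infinite sequences, which exist in every such potential except the standard one. At each TCB we have verified the two non-degeneracy conditions on which the normal form and the uniform approximation of [2] rest.

We have not determined the direction, or the order of tangency, of the symmetric bifurcations in part (iv) of the theorem. Period-multiplying bifurcations and the continuation of the B orbits far from A are not treated either.

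## Appendix 1: Proof of Proposition A

### A1.1 A symmetric recursion

Equation (5) is a Lamé equation. We use Ince's Fourier expansion in the amplitude variable [13,14], with a parametrization of the energy that makes the recursion simple. Put
$$6E=\sin^2\tfrac{3\vartheta}2,\quad 0<\vartheta<\tfrac\pi3,\qquad \sigma=\cos\vartheta,\quad \varepsilon=1-\sigma,\quad r=\frac{\sin\vartheta}{\sqrt3}.$$
Then $3r^2=\varepsilon(2-\varepsilon)$. The roots of $3y^2-2y^3=6E$ are $y_{1,2}=(\varepsilon\mp3r)/2$ and $\sigma+\frac12$.

The substitution $y=(\varepsilon-3r\cos\psi)/2$ gives $\dot\psi^2=\sigma+r\cos\psi$, and (5) becomes
$$(\sigma+r\cos\psi)\,\xi_{\psi\psi}-\tfrac r2\sin\psi\,\xi_\psi+(m+\Lambda-3gr\cos\psi)\,\xi=0,\qquad m=a+g\varepsilon .$$
This problem is analytic in $\vartheta$ also at $\vartheta=0$, where its eigenvalues are $n^2-a$.

Write $\xi=\sum_{j\in\mathbb Z}A_j\cos j\psi$ with $A_{-j}=A_j$, or $\xi=\sum_{j\in\mathbb Z}A_j\sin j\psi$ with $A_{-j}=-A_j$. Then

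$$(\sigma j^2-m-\Lambda)A_j+\tfrac r2\,(f_{j-1}A_{j-1}+f_{-j-1}A_{j+1})=0,\qquad f_j=j^2+\tfrac j2+3g>0. \tag{9}$$

The recursion is symmetric with respect to the weights $\mu_j=\mu_{-j}>0$ defined by
$$\mu_0=1,\qquad \mu_{j+1}f_j=\mu_jf_{-j-1}.$$
These weights do not depend on $\vartheta$ and grow at most polynomially. The $A_j$ and their $\vartheta$-derivatives decay exponentially, so all sums below converge.

### A1.2 Proof of (a) and (b)

Let $A_j$ and $B_j$ belong to $\Lambda_n^+$ and $\Lambda_n^-$. Summing (9) by parts over $j\ge1$ gives
$$(\Lambda_n^+-\Lambda_n^-)\sum_{j\ge1}\mu_jA_jB_j=\tfrac r2\,\mu_1f_0A_0B_1 .$$
By (9), $A_0=0$ or $B_1=0$ would force the corresponding eigenfunction to vanish. Hence the two eigenvalues never coincide, as is classical [10].

To find their order, let $r\to0$ with $A_n=B_n=1$. The sum tends to $\mu_n$. The rows $j<n$ of (9) have negative diagonal entries, and they show successively that $A_j/A_{j+1}$ is positive and $O(r)$. The same holds for $B_j/B_{j+1}$ with $1\le j<n$. Thus $A_0B_1>0$, which proves (a).

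For $a=1$, $n=1$ and $A_1=1$, the rows $0$ and $2$ give $A_2=-rf_1/6+O(r^2)$, and $A_0=rf_{-1}+O(r^2)$ in the even case. In the odd case $A_0=0$. Row 1 reads
$$\Lambda=-(1+g)\varepsilon+\tfrac r2(f_0A_0+f_{-2}A_2).$$
Inserting $\varepsilon\sim3r^2/2$ and $E\sim9r^2/8$ gives (b).

### A1.3 Proof of (c)

Divide (9) by $\sin\vartheta$, so that the off-diagonal entries become constant. Differentiate with respect to $\vartheta$, multiply by $\mu_jA_j$, and sum. At $\Lambda=0$ the result is

$$\sin\vartheta\;\frac{d\Lambda}{d\vartheta}\sum_j\mu_jA_j^2=-Q,\qquad Q=\sum_j\mu_j(j^2-\lambda)A_j^2,\qquad \lambda=a\sigma-g\varepsilon<1. \tag{10}$$

We must show that $Q>0$. Only the term $j=0$ can be negative. Since $\xi$ is not constant, $Q>0$ holds for odd modes and for $\lambda\le0$.

It remains to treat an even mode with $\lambda>0$. Then $0<\lambda<a\le1$. With $A_0=1$,
$$Q=-\lambda+\sum_{j\ge1}Q_j,\qquad Q_j=2\mu_j(j^2-\lambda)A_j^2\ge0 .$$
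Introduce
$$Z=\frac{4m(m-\sigma)}{g(1+6g)\,\varepsilon(2-\varepsilon)},\qquad u=1-Z,\qquad c=\frac{2g(1+6g)}{(1+g)(1+2g)},\qquad \tilde c=\frac{4-\lambda}3\,c>c .$$
Note that $c$ increases with $g$. The rows $0$ and $1$ of (9) give
$$A_1=\frac{2m}{(1+6g)r},\qquad A_2=-\frac{gu}{1+g}.$$
The weights are
$$\mu_1=\frac{1+6g}{6g},\qquad \mu_2=\frac{(1+6g)(1+g)}{3g(1+2g)}.$$
Therefore

$$Q_1=\frac{4m^2(1-\lambda)}{g(1+6g)\,\varepsilon(2-\varepsilon)}\ge mZ,\qquad Q_2=\tilde c\,u^2. \tag{11}$$

The inequality holds because $(1-\lambda)-(m-\sigma)=(1-a)(2-\varepsilon)\ge0$. We also note that $m-\lambda=(a+2g)\varepsilon>0$.

**The case $g\le1/2$.** We have $m>a$ and $\varepsilon=(a-\lambda)/(a+g)$. Moreover,
$$a^2(1-\lambda)-(2-a)\lambda(a-\lambda)=(a-\lambda)^2+(1-a)\lambda^2\ge0,$$
and $(2-a)(a+g)\ge2g$. Hence
$$Q_1>\frac{2(a+g)}{g(1+6g)}\,\frac{a^2(1-\lambda)}{a-\lambda}\ge\frac{4\lambda}{1+6g}\ge\lambda ,$$
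so $Q>0$.

**The case $g>1/2$.** Now $c>4/3$. If $u\le0$, then $Q_1\ge m>\lambda$. If $u\ge1$, then $Q_2>1>\lambda$. For $0<u<1$, (11) gives

$$Q\ge(m-\lambda)Z-uD+Q_3,\qquad D=\lambda-\tilde cu . \tag{12}$$

We may assume $D>0$. Then $u<1/c$ and $Z>1/4$, so $(m-\lambda)Z>\varepsilon/4$.

The condition $\lambda>0$ implies $m<2-\varepsilon$. Also $m-\sigma\le(1+g)\varepsilon$. Thus
$$Z<\frac{4(1+g)}{g(1+6g)}.$$
For $g\ge2$ this would give $u>7/13$ and $c\ge52/15$, contradicting $cu<1$. So $g<2$, and
$$f_2f_{-3}=(5+3g)(\tfrac{15}2+3g)<192 .$$

Row 2 of (9) gives
$$rf_{-3}A_3=-\frac{1+2g}{1+6g}\,\big[3m-(4\sigma-m)cu\big].$$
The bracket exceeds $3D$, because $m>\lambda$ and $\sigma<1$. Using $\mu_3=\mu_2f_{-3}/f_2$, $9-\lambda>8$ and $r^2<2\varepsilon/3$, we obtain
$$Q_3>\frac{96D^2}{c\,r^2f_2f_{-3}}>\frac{3D^2}{4c\,\varepsilon}.$$
The inequality of the arithmetic and geometric means now yields
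$$(m-\lambda)Z+Q_3>\frac{\sqrt{3c}}2\,\frac Dc>\frac Dc>uD .$$
By (12), $Q>0$. ∎

## Appendix 2: Proof of Proposition B

### A2.1 Estimates for the A orbit

Let $t_*\in(0,\tau)$ be the time at which $y=0$.

**Lemma 2.**

*(a) $y_2<2|y_1|$ and $t_*<\pi/2$.*

*(b) $\dot y$ decreases on $[t_*,\tau]$, and $\dot y(t)/t$ decreases on $(0,\tau]$.*

*(c) $\dot y(t+s)\le(1+s)e^{-s}\dot y(t)$ for $t_*\le t\le t+s\le\tau$.*

*(d) $\dot y(t-s)\ge(1-s^2)\dot y(t)$ for $t_*\le t<\tau$ and $0\le s\le\min(t,1)$.*

*Proof.* (a) The function $U=y^2/2-y^3/3$ increases on $(0,1)$, and
$$U(2z)-U(-z)=\tfrac32z^2(1-2z)>0\quad\text{for } z=|y_1|.$$
This gives the first claim. For the second, $\ddot y+(1-y)y=0$ with $1-y>1$ while $y<0$; compare with $\cos t$.

(b) We have $\ddot y<0$ after $t_*$. Before $t_*$, $\dot y$ is concave because $\dddot y=(2y-1)\dot y$, and $\dot y(0)=0$.

(c) For $y\ge0$, (4) gives $\dot y^2\le(1-y)^2(1+2y)/3\le(1-y)^2$. Thus $\rho=-\ddot y/\dot y$ satisfies $\rho\ge y\ge0$, and
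$$\dot\rho=\rho^2+1-2y\ge(1-\rho)^2 .$$
Hence $\rho(t+s)\ge s/(1+s)$. Integrating gives (c).

(d) The function $z(s)=\dot y(t-s)$ solves $z''+(1-2y)z=0$, with $1-2y<2$ and $z'(0)\ge0$. Since $\sqrt2<\pi/2$, Sturm comparison gives $z(s)\ge z(0)\cos(\sqrt2\,s)\ge(1-s^2)z(0)$. ∎

On $[0,t_*]$ we have $q\le1$. Comparison with $\cos t$ and $\sin t$, together with Lemma 2(a), gives

$$\xi>0\ \text{ on }[0,t_*]\ \text{ for even modes},\qquad \dot\xi>0\ \text{ on }[0,t_*]\ \text{ for odd modes}. \tag{13}$$

### A2.2 Even modes

We show that $\int_0^\tau\xi^3dt>0$. This is clear if $\xi$ has no zero. Otherwise let $t_1<\dots<t_n$ be its zeros in $(0,\tau)$. By (13), $t_1>t_*$.

Let $c_0$ be the maximum point of $\xi$ in $[0,t_1]$, so that $c_0=0$ if $q(0)\ge0$. Then $q>0$ on $(c_0,\tau]$, and the critical points of $\xi$ interlace with its zeros:
$$c_0<t_1<c_1<\dots<t_n<c_n=\tau .$$
On $(c_0,\tau]$ define
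$$S=\xi^2+\frac{\dot\xi^2}q,\qquad w=\frac{\dot q}{q^2}.$$
Here $S$ is the Sonin function [15]. It decreases, because $\dot S=-w\dot\xi^2$. In particular, the amplitudes $X_i=|\xi(c_i)|$ decrease.

Direct differentiation gives
$$\frac d{dt}\left(\frac{3\xi^2\dot\xi}q+\frac{2\dot\xi^3}{q^2}\right)=-3\xi^3-w\,(4S-\xi^2)\,\dot\xi .$$
The bracket vanishes at $c_0$ and at $\tau$. This remains true as a limit if $q(0)=0$, since then $\dot\xi=O(t^3)$ and $q$ vanishes to exactly second order. Therefore

$$3\int_{c_0}^\tau\xi^3dt=G_1-G_2+G_3-\cdots,\qquad G_i=\int_{c_{i-1}}^{c_i}w\,(4S-\xi^2)\,|\dot\xi|\,dt>0 . \tag{14}$$

The omitted integral over $[0,c_0]$ is nonnegative. It thus suffices to show that the $G_i$ decrease.

Use $\xi$ as the integration variable in each $G_i$. The range of $\xi$ in $G_{i+1}$ is contained in its range in $G_i$, and at equal $\xi$ the function $S$ is smaller in $G_{i+1}$. Hence $G_i>G_{i+1}$ whenever $w$ decreases on $(c_{i-1},\tau]$. By Lemma 2(b), $w$ decreases wherever $t\ge t_*$ and $q>0$. This gives $G_2>G_3>\cdots$, and it remains to prove $G_1>G_2$ when $n\ge2$.

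**The case $q(0)\le0$.** For $t<t_*$ we have $\ddot q>0$ and $\dddot q=(2y-1)\dot q$. Where also $q>0$,
$$\frac d{dt}(\dot q^2-q\ddot q)=\dot q\,\big[\ddot q+(1-2y)q\big]>0 .$$
The function $\dot q^2-q\ddot q$ is nonnegative at the zero of $q$. Hence $\dot w=(q\ddot q-2\dot q^2)/q^3<0$ there as well. So $w$ decreases on all of $(c_0,\tau]$, and $G_1>G_2$.

**The case $q(0)>0$.** Now $2g|y_1|<a$, and Lemma 2(a) gives $q<3a\le3$. By Sturm comparison, $t_2-t_1>\pi/\sqrt3>1.8$. Since $2.8\,e^{-1.8}<1/2$, Lemma 2(c) yields

$$w(t_2)<\tfrac12w(t_1). \tag{15}$$

The part of $G_1$ over $[t_1,c_1]$ exceeds the part of $G_2$ over $[c_1,t_2]$, by comparison at equal $\xi$. With $S_1=S(t_1)$, the remaining part of $G_2$ is at most
$$w(t_2)\int_0^{X_2}(4S_1-z^2)\,dz .$$

On $[0,t_1]$, Lemma 2(b) gives $w(t)\ge w(t_1)\,t/t_1$. The function $(4S_1-\xi^2)_+|\dot\xi|$ is nondecreasing there, because $\xi$ is positive, decreasing and concave. By Chebyshev's integral inequality, the remaining part of $G_1$ is at least
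$$\tfrac12w(t_1)\int_0^{X_0}(4S_1-z^2)_+\,dz .$$
Now $X_0>X_2$ and (15) give $G_1>G_2$. This proves the first half of Proposition B.

### A2.3 Odd modes

Two integrations by parts give
$$\int_0^\tau\dot\xi^3dt=2\int_0^\tau q\,\xi^2\dot\xi\,dt=-\frac{4g}3\int_0^\tau\xi^3\dot y\,dt .$$
We show that the last integral is positive.

Let $0=t_0<t_1<\dots<t_n=\tau$ be the zeros of $\xi$. Each interval $(t_{i-1},t_i)$ contains one critical point $c_i$. We have $q>0$ on $[c_1,\tau]$, and $c_1>t_*$ by (13). The integral equals
$$L_1-L_2+L_3-\cdots,\qquad L_i=\int_{t_{i-1}}^{t_i}|\xi|^3\dot y\,dt .$$

We use Sturm's reflection comparison (cf. [16]). Let $b\in(0,\tau)$ be a zero or a critical point of $\xi$. The functions $|\xi(b+s)|$ and $|\xi(b-s)|$ have the same initial data, and $q(b+s)>q(b-s)$. Their ratio therefore decreases from 1 until $\xi(b+s)$ next vanishes, and $\xi(b-s)$ does not vanish earlier.

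Reflection at $t_i$ gives $L_i>L_{i+1}$ for $i\ge2$, because $\dot y$ decreases after $t_*$. It remains to show $L_1>L_2$ when $n\ge2$.

Put $d=t_2-c_2$. Reflection at $c_2$, $t_1$ and $c_1$, respectively, gives

$$d\le c_2-t_1\le t_1-c_1\le c_1 . \tag{16}$$

The middle inequality holds because a decreasing ratio forces the right-hand function to reach its maximum first. Reflection at $t_1$ also shows that the part of $L_1$ over $[c_1,t_1]$ is at least the part of $L_2$ over $[t_1,c_2]$.

For $0\le s\le d$, the same three reflections and the decrease of $\xi$ on $[c_1,t_1]$ give
$$|\xi(c_2+s)|\le|\xi(c_2-s)|\le\xi(2t_1-c_2+s)\le\xi(c_1+s)\le\xi(c_1-s).$$
Consequently,
$$L_1-L_2\ge\int_0^d\xi(c_1-s)^3\,\big[\dot y(c_1-s)-\dot y(c_2+s)\big]\,ds .$$
The first factor is nonnegative and decreases in $s$. After an integration by parts, it suffices to show that the bracket has positive mean over $[0,s]$ for every $s\in(0,d]$.

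By (16), $c_2\ge c_1+2s$. By Lemma 2(b,c), the mean of the subtracted term is at most
$$(1+2s)e^{-2s}\,\dot y(c_1).$$
By Lemma 2(b), the mean of the first term is at least $\dot y(c_1)/2$. For $s\le1$ it is at least $(1-s^2/3)\,\dot y(c_1)$, by Lemma 2(d). For $s\ge1$ we have $(1+2s)e^{-2s}\le3e^{-2}<1/2$. For $0<s\le1$ we have
$$(1+2s)e^{-2s}<\frac{1+2s}{1+2s+2s^2}\le1-\frac{2s^2}5<1-\frac{s^2}3 .$$
Hence $L_1>L_2$. Since $\dot\xi$ is even, $\int_0^T\dot\xi^3dt=2\int_0^\tau\dot\xi^3dt<0$. ∎
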